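# Taylor Series without Differentiability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goodwillie's construction of the Taylor tower and his classification of homogeneous functors are known for targets in which sequential colimits commute with finite limits. We replace this hypothesis by a necessary and sufficient one. If the target has finite limits, and the 1-excisive approximation of functors on finite based spaces exists and is left exact, then every $n$-excisive approximation exists and is left exact, the layers deloop, and homogeneous functors correspond to symmetric multilinear ones. For reduced functors to a presentable target, the same conclusions hold exactly when the approximations preserve finite products. This covers every Bousfield localization of spaces. We also give a presentable target for which the delooping and classification theorems are false.

## Introduction

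In [6] Goodwillie associates to a functor $F$, from spaces to spaces or spectra, a tower of universal $n$-excisive approximations $P_nF$. He shows that $P_n$ preserves finite limits, that the layers of the tower are infinitely deloopable, and that they are classified by symmetric multilinear functors. The theory was carried over to model categories by Kuhn [8] and Pereira [13], and to $\infty$-categories by Lurie [10, §6.1].

Lurie's version requires the target to be *differentiable*: it has finite limits and sequential colimits, and these commute. This hypothesis, or a stronger one, is retained in later work such as [2], [3] and [4]. It fails in some familiar places. In $p$-complete spaces, for example, the sequential colimit that ought to define $P_1F$ need not be excisive (7.2). Pereira [13] showed that $P_nF$ can still be obtained by transfinite iteration. He pointed out that it is unclear how to extend the delooping argument to that situation, and he assumes differentiability for that part of his paper. Our aim is to find out what is really needed.

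Throughout, "category" means $\infty$-category. The source $\mathcal C$ is any small category with finite colimits and a final object $*$, and $\mathcal C_*$ is its category of based objects. The target $\mathcal D$ has finite limits. We write $\mathcal T$ for the category of finite based spaces.

A functor is *$n$-excisive* if it takes strongly cocartesian $(n+1)$-cubes to cartesian cubes. It is *reduced* if it preserves the final object, and *linear* if it is reduced and 1-excisive. The stable category $\mathrm{Sp}(\mathcal D)$ is the category of linear functors $\mathcal T\to\mathcal D$. An *$n$-excisive approximation* $F\to P_nF$ is a universal map to an $n$-excisive functor with values in $\mathcal D$. An $n$-excisive functor is *$n$-homogeneous* if $P_{n-1}F\simeq *$.

For reduced functors, the theorems of [6] become the following assertions about $\mathcal D$, each made for all $\mathcal C$ and all $n\ge1$.

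**(I)** Every reduced $F:\mathcal C\to\mathcal D$ has a reduced $n$-excisive approximation, and $P_n$ preserves finite limits of reduced functors.

**(II)** There is a functor $\mathbf D_nF:\mathcal C\to \mathrm{Sp}(\mathcal D)$, with $\Omega^\infty\mathbf D_nF$ $n$-homogeneous, and a fibre sequence, natural in $F$,
$$P_nF\longrightarrow P_{n-1}F\longrightarrow\Omega^\infty\Sigma\mathbf D_nF .$$

**(III)** The $n$th cross effect is an equivalence from $n$-homogeneous functors $\mathcal C\to\mathcal D_*$ to symmetric multilinear functors $\mathcal C_*^n\to\mathrm{Sp}(\mathcal D)$. The category $\mathrm{Sp}(\mathcal D)$ has homotopy orbits for finite groups, and the functor corresponding to $M$ is given on $\mathcal C_*$ by $\Omega^\infty\big(M(X,\dots,X)_{h\Sigma_n}\big)$.

A functor that is not reduced becomes reduced when it is regarded as a functor to the slice $\mathcal D_{/F(*)}$.

Our main result says that the whole theory follows from a special case of its first-order part. It assumes no colimits in $\mathcal D$.

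> **Theorem 6.1.** *Suppose that every functor $\mathcal T\to\mathcal D$ has a 1-excisive approximation and that $P_1$ preserves finite limits of these functors. Then, for every $\mathcal C$ and $n$, every functor $\mathcal C\to\mathcal D$ has an $n$-excisive approximation and $P_n$ preserves finite limits. Moreover (I), (II) and (III) hold in every slice of $\mathcal D$.*

The hypothesis is an instance of the conclusion, so it cannot be weakened. It holds for differentiable categories. It also holds for all locally cartesian closed presentable categories, which need not be differentiable.

For reduced functors less is needed.

> **Theorem 6.2.** *If $\mathcal D$ is presentable, then (I), (II) and (III) hold if and only if every $P_n$ preserves finite products of reduced functors.*

So it is enough that filtered colimits commute with finite *products*. This is true in every cartesian closed presentable category, and in particular in every Bousfield localization of spaces.

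One would most like (II) and (III) to hold for all presentable targets, since the tower always exists there. They do not.

> **Theorem 8.1** (in part). *There is a pointed presentable category admitting a 2-homogeneous functor that is not a loop functor and is not determined by its cross effect.*

The proofs start from the classical tower. We embed $\mathcal D$ in an $\infty$-topos, form the tower there, and move it back into $\mathcal D$ one layer at a time. Two things have to be shown. The first is that every layer has a reflection in $\mathrm{Sp}(\mathcal D)$; for this we express homotopy orbits by means of first derivatives. The second is that the $k$-invariants survive the move; this is a nilpotence argument.

The plan is modelled on the localization of nilpotent spaces and the fibre lemma of Bousfield and Kan [5]. The use of the $\infty$-topos of $n$-excisive functors is taken from Anel, Biedermann, Finster and Joyal [1]. The link between group actions and linearization is familiar from the work of McCarthy [12] and Kuhn [7] on Tate spectra. Localizations of the calculus have been studied by Kuhn [7, 8] and, for orthogonal calculus, by Taggart [14].

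The sections are arranged as follows.

Section 1 recalls the classical theory.

Section 2 proves (I) and (II) for a category with an "envelope", assuming two lemmas.

Sections 3 and 4 prove those lemmas.

Section 5 proves (III).

Section 6 constructs envelopes and proves the main theorems.

Sections 7 and 8 treat localized spaces and the counterexample.

As for set theory, presheaves on $\mathcal D$ are taken in a universe in which $\mathcal D$ is small. We identify $\mathcal D$ with its image under the Yoneda embedding, which preserves limits.

## 1. The tower in an $\infty$-topos

Let $\mathcal P$ be an $\infty$-topos, and let $\mathcal Q=\mathrm{Sp}(\mathcal P)$ with its smash product. Both are differentiable. A hat marks the classical constructions for functors with values in $\mathcal P$ or $\mathcal Q$. We use the four groups of facts below. They are proved in this generality in [10, §§6.1.1–6.1.4], and we give the numbers of the originals in [6].

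**1.1 Approximation** [6; 1.7–1.9]. Put
$$(T_nF)(X)=\lim_{\emptyset\ne U\subset\{1,\dots,n+1\}}F(X*U),$$
where $X*U$ is the pushout under $X$ of $|U|$ copies of $X\to *$. Then $\hat P_n=\operatorname{colim}_kT_n^k$ is a left exact reflection onto the $n$-excisive functors, and it inverts $F\to T_nF$. On any strongly cocartesian $(n+1)$-cube, the map $F\to T_nF$ factors through a cartesian cube. The formula shows that $\hat P_n$ commutes with $\Omega^\infty$ and with restriction to $\mathcal C_*$. For $\mathcal Q$-valued functors, $\hat D_n$ denotes the fibre of $\hat P_n\to\hat P_{n-1}$.

**1.2 Delooping** [6; 2.1, 2.2], [10; 6.1.2.4]. The functor $\Omega^\infty$ is an equivalence from $n$-homogeneous functors $\mathcal C\to\mathcal Q$ to $n$-homogeneous functors $\mathcal C\to\mathcal P_*$. For reduced $F:\mathcal C\to\mathcal P$ there is an $n$-homogeneous $\hat{\mathbf D}_nF:\mathcal C\to\mathcal Q$ and a natural fibre sequence
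$$\hat P_nF\longrightarrow\hat P_{n-1}F\longrightarrow\Omega^\infty\Sigma\hat{\mathbf D}_nF .$$

**1.3 Classification** [6; 3.3, 3.5, 3.7, 4.1, 6.1]. Restriction to $\mathcal C_*$, followed by the cross effect $cr_n$, is an equivalence from $n$-homogeneous functors $\mathcal C\to\mathcal Q$ to symmetric multilinear functors $\mathcal C_*^n\to\mathcal Q$. On $\mathcal C_*$ its inverse is given by $M(X,\dots,X)_{h\Sigma_n}$. Symmetric multilinear functors to $\mathcal P_*$ lift uniquely to $\mathcal Q$. For reduced $F:\mathcal C_*\to\mathcal P$, the functor $\Omega^\infty cr_n\hat{\mathbf D}_nF$ is the multilinearization of $cr_nF$. It equals $cr_nF$ if $F$ is $n$-excisive.

**1.4 Several variables** [6; 3.1, 6.6, 6.9]. Let $J$ be a functor of $r$ variables that is reduced in each. Then $\hat P_{r-1}$ of $X\mapsto J(X,\dots,X)$ is trivial. Moreover, $J$ is $r$-excisive as a functor on the product category if and only if it is multilinear.

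**1.5 Remark.** For nonempty $U$ the object $X*U$ admits a base point. Every value of an $n$-excisive functor is therefore a finite limit of values at based objects. So a property of its values that is closed under finite limits can be checked on $\mathcal C_*$.

On $\mathcal C_*$ a reduced functor is canonically based, and $\Omega^\infty\hat{\mathbf D}_nF$ is the fibre of $\hat P_nF\to\hat P_{n-1}F$. It follows that $\hat{\mathbf D}_n$ is left exact, vanishes on $(n-1)$-excisive functors, and inverts $F\to\hat P_mF$ for $m\ge n$. Also $\hat{\mathbf D}_n\Omega^\infty H\simeq\hat D_nH$ for reduced $H:\mathcal C\to\mathcal Q$.

For reduced $H:\mathcal T\to\mathcal Q$, put $\partial H=\operatorname{colim}_k\Sigma^{-k}H(S^k)$. For reduced $F:\mathcal T\to\mathcal P$, let $\partial F\in\mathcal Q$ be the spectrum corresponding to the linear functor $\hat P_1F$. Then $\partial\Omega^\infty H\simeq\partial H$ and $\partial\Sigma^\infty F\simeq\partial F$.

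Write $F^{(n)}(X_1,\dots,X_n)=F(X_1\wedge\dots\wedge X_n)$. The multilinear functors $\mathcal T^n\to\mathcal P$ are the functors $E^{(n)}$ with $E\in\mathcal Q$. The multilinearization of $F^{(n)}$ is $(\partial F)^{(n)}$, so
$$\operatorname{Map}(F^{(n)},E^{(n)})\simeq\operatorname{Map}(\partial F,E).\tag{1.6}$$

## 2. The Taylor tower in a subcategory

Let $\mathcal D\subset\mathcal P$ be a full subcategory closed under equivalences and finite limits. Then $\mathrm{Sp}(\mathcal D)$ is the full stable subcategory of $\mathcal Q$ consisting of those $E$ with $\Omega^\infty\Sigma^kE\in\mathcal D$ for all $k\geq0$. A full subcategory of $\mathcal Q$ is *localizing* if it is closed under colimits and shifts.

**2.1 Definition.** An *envelope* of $\mathcal D$ consists of such an embedding, together with localizing subcategories $\mathcal K\subset\mathcal R\subset\mathcal Q$, subject to the conditions below. Call the objects of $\mathcal K$ *negligible*. Call $M\in\mathcal Q$ *good* if there is a map $M\to LM$ with negligible fibre and with $LM\in\mathrm{Sp}(\mathcal D)$.

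1. $\mathcal R$ contains the unit, $\mathcal R\wedge\mathcal R\subset\mathcal R$, and $\mathcal K\wedge\mathcal R\subset\mathcal K$.
2. $\operatorname{Map}(K,E)\simeq*$ for all $K\in\mathcal K$ and $E\in\mathrm{Sp}(\mathcal D)$.
3. For every reduced $F:\mathcal T\to\mathcal D$, the spectrum $\partial F$ is good and lies in $\mathcal R$.

Fix an envelope until the end of Section 5. By (2), $LM$ is the reflection of $M$ in $\mathrm{Sp}(\mathcal D)$, and a negligible object of $\mathrm{Sp}(\mathcal D)$ is zero. The good objects are closed under shifts and fibres, hence under extensions, and $L$ is an exact functor on them. Applying (3) to linear functors gives $\mathrm{Sp}(\mathcal D)\subset\mathcal R$, so every good object lies in $\mathcal R$.

A functor to $\mathcal Q$ is called good, or negligible, if all its values are. The operations $\hat P_n$, $\hat D_n$ and $cr_n$ preserve negligible functors, and $\partial$ of a negligible functor is negligible.

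**2.2 Definition.** A reduced functor $F:\mathcal C\to\mathcal P$ is *tame* if every $\hat{\mathbf D}_kF$ is good. A map $f$ of reduced functors is an *$n$-equivalence* if the fibre of $\hat{\mathbf D}_kf$ is negligible for $1\le k\le n$.

The $n$-equivalences satisfy two-out-of-three. They are closed under finite limits, because $\hat{\mathbf D}_k$ is left exact. They include the maps $F\to\hat P_nF$.

**2.3 Theorem.** *If $\mathcal D$ has an envelope, then (I) and (II) hold. More precisely, every tame $F$ has a universal map $F\to P_nF$ to a reduced $n$-excisive functor with values in $\mathcal D$, and this map is an $n$-equivalence. A map of tame functors is inverted by $P_n$ if and only if it is an $n$-equivalence. In (II) we have $\mathbf D_nF=L\hat{\mathbf D}_nF$.*

The proof rests on two lemmas.

**2.4 Lemma.** *Every reduced functor with values in $\mathcal D$ is tame.*

**2.5 Lemma.** *If $H:\mathcal C\to\mathrm{Sp}(\mathcal D)$ is $n$-excisive, then $\operatorname{Map}(-,\Omega^\infty H)$ inverts $n$-equivalences between tame functors.*

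**Proof of 2.3, assuming 2.4 and 2.5.** Let $\mathcal G_n$ be the class of reduced $n$-excisive functors $G:\mathcal C\to\mathcal D$ for which $\operatorname{Map}(-,G)$ inverts $n$-equivalences between tame functors. It is closed under finite limits and contains $\mathcal G_{n-1}$.

*Step 1.* For tame $F$ we construct an $n$-equivalence $\hat P_nF\to P_nF$ with $P_nF\in\mathcal G_n$. Start with $P_0F=*$, and suppose that $P_{n-1}F$ has been constructed.

The map $\hat P_{n-1}F\to P_{n-1}F$ is an $n$-equivalence, since it is an $(n-1)$-equivalence and both sides are $(n-1)$-excisive. Both sides are tame, the second by 2.4. Put $R=\Sigma\hat{\mathbf D}_nF$. Since $L$ is exact, $LR$ is reduced and $n$-excisive. By 2.5 there is a unique way to fill in the lower map of a commutative square
$$\begin{array}{ccc}\hat P_{n-1}F&\longrightarrow&\Omega^\infty R\\ \downarrow&&\downarrow\\ P_{n-1}F&\longrightarrow&\Omega^\infty LR.\end{array}\tag{2.6}$$
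Define $P_nF$ to be the fibre of the lower map. It lies in $\mathcal G_n$ by 2.5. The right-hand map is an $n$-equivalence, because $R\to LR$ has negligible fibre. Hence the induced map of horizontal fibres $\hat P_nF\to P_nF$ is an $n$-equivalence.

*Step 2.* We show that an $n$-equivalence $f$ between reduced $n$-excisive functors with values in $\mathcal D$ is an equivalence. By 1.5 we may work on $\mathcal C_*$. Let $J$ be the fibre of $f$. It is $n$-excisive, it has values in $\mathcal D$, and $\hat{\mathbf D}_kJ$ is negligible for $k\le n$.

Suppose that $J$ is $m$-excisive, where $1\le m\le n$. The multilinear functor $M=cr_m\hat{\mathbf D}_mJ$ is negligible. By 1.3,
$$\Omega^\infty\Sigma^iM(X_1,\dots,X_m)\simeq cr_mJ(\Sigma^iX_1,X_2,\dots,X_m)\in\mathcal D$$
for all $i\geq0$. So $M$ also has values in $\mathrm{Sp}(\mathcal D)$, and therefore $M=0$. Hence $\hat{\mathbf D}_mJ=0$, and $J$ is $(m-1)$-excisive by 1.2.

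By descending induction, $J$ is trivial. Thus every $\hat{\mathbf D}_kf$ is an equivalence. By 1.2 and induction on $k$, so is every $\hat P_kf$, and $\hat P_nf=f$.

*Step 3.* Let $G:\mathcal C\to\mathcal D$ be reduced and $n$-excisive. By Step 2 the map $G\to P_nG$ is an equivalence, so $G\in\mathcal G_n$. It follows that every $n$-equivalence from a tame functor to such a $G$ is universal. In particular $F\to P_nF$ is universal. The description of the maps inverted by $P_n$ follows from Step 2 and two-out-of-three.

For a finite diagram of reduced functors $F_\alpha:\mathcal C\to\mathcal D$, the map $\lim F_\alpha\to\lim P_nF_\alpha$ is an $n$-equivalence to a reduced $n$-excisive functor with values in $\mathcal D$. So it is universal, and $P_n$ is left exact.

We must also check universality for maps to $n$-excisive $G:\mathcal C\to\mathcal D$ that are not reduced. The fibre of $\operatorname{Map}(F,G)\to\operatorname{Map}(*,G(*))$ over a point is $\operatorname{Map}(F,G\times_{G(*)}*)$, and $G\times_{G(*)}*$ is reduced and $n$-excisive. This proves (I).

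The lower map in (2.6) gives the fibre sequence in (II). It is natural because, by 2.5, the map
$$\operatorname{Map}(P_{n-1}F,\Omega^\infty\Sigma\mathbf D_nF')\to\operatorname{Map}(\hat P_{n-1}F,\Omega^\infty\Sigma\mathbf D_nF')$$
is an equivalence for all tame $F$ and $F'$. Finally, for $k<n$ we have $\hat D_kR=0$, so $\hat D_kLR$ is negligible. Thus $\Omega^\infty\mathbf D_nF\to*$ is an $(n-1)$-equivalence, and $\Omega^\infty\mathbf D_nF$ is $n$-homogeneous. $\square$

## 3. Homotopy orbits as derivatives

The definition of an envelope concerns only first derivatives. An $n$th layer is made by multilinearizing and then taking homotopy orbits. We show that both steps can be carried out with first derivatives.

**3.1 Lemma.** *If $H:\mathcal T\to\mathcal Q$ is reduced and good, then $\partial H$ is good.*

**Proof.** The map $\partial H\to\partial LH$ has negligible fibre. Its target is $\partial\Omega^\infty LH$, which is good by 2.1(3). $\square$

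**3.2 Lemma.** *If a finite group $\Gamma$ acts on a good object $M$, then $M_{h\Gamma}$ is good.*

**Proof.** Use induction on the order of $\Gamma$, which we may assume is at least 2. For $X\in\mathcal T$, let $\Gamma$ permute the factors of $X^{\wedge\Gamma}$, and let $C(X)$ be the cofibre of the diagonal $X\to X^{\wedge\Gamma}$. Put
$$H(X)=(M\wedge C(X))_{h\Gamma}.$$

Represent $X$ by a finite based simplicial set. The diagonal is then the fixed point set of $X^{\wedge\Gamma}$. So $C(X)$ is built from the base point by attaching finitely many cells $\Gamma/\Gamma'\times D^j$ with $\Gamma'\ne\Gamma$. Therefore $H(X)$ is a finite extension of shifts of objects $M_{h\Gamma'}$, and it is good by induction. By 3.1, $\partial H$ is good.

Since $\partial$ commutes with colimits, there is a cofibre sequence
$$M_{h\Gamma}\longrightarrow\big(\partial(X\mapsto M\wedge X^{\wedge\Gamma})\big)_{h\Gamma}\longrightarrow\partial H .$$
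The middle term vanishes by 1.4. Hence $M_{h\Gamma}\simeq\Sigma^{-1}\partial H$. $\square$

**Proof of 2.4.** Let $F:\mathcal C\to\mathcal D$ be reduced. By 1.5, 1.3 and 3.2, it is enough to show that $(cr_n\hat{\mathbf D}_nF)(X_1,\dots,X_n)$ is good for based objects $X_i$. The functor
$$J(A_1,\dots,A_n)=cr_nF(A_1\wedge X_1,\dots,A_n\wedge X_n)$$
from $\mathcal T^n$ to $\mathcal D$ is reduced in each variable. By 1.3, the spectrum in question is obtained by applying $\partial$ to $J$ in one variable after another. The first application gives a good functor of the remaining variables, by 2.1(3). Each later application preserves goodness, by 3.1. $\square$

## 4. Nilpotence

This section proves 2.5. Fix $n$, and let $\mathcal E$ be the category of $n$-excisive functors $\mathcal C\to\mathcal P$. It is an accessible left exact localization of $\operatorname{Fun}(\mathcal C,\mathcal P)$, so it is an $\infty$-topos.

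Its stabilization $\mathrm{Sp}(\mathcal E)$ is the category of $n$-excisive functors $\mathcal C\to\mathcal Q$. Colimits there are formed objectwise, and the smash product is $A\otimes A'=\hat P_n(A\wedge A')$. The suspension spectrum functor is $S=\hat P_n\Sigma^\infty_+$. It preserves colimits and takes products to smash products. For based objects we write $\bar S$ for its reduced version. By 1.4:

$(*)$ *A smash product of more than $n$ reduced objects of $\mathrm{Sp}(\mathcal E)$ is zero.*

Let $\mathcal N\subset\mathcal M\subset\mathrm{Sp}(\mathcal E)$ consist of the functors with values in $\mathcal K$ and in $\mathcal R$, respectively. The letter $\mathcal L$ will stand for either of them. Then $\mathcal L$ is localizing, $\mathcal L\otimes\mathcal M\subset\mathcal L$, and the unit lies in $\mathcal M$.

Say that $C$ has an *$A$-filtration starting with $M$* if $C$ is the colimit of a sequence $M=C_0\to C_1\to\cdots$ with $C_j/C_{j-1}\simeq\Sigma^jM\otimes A^{\otimes j}$.

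**4.1 Lemma.** *Let $V\in\mathcal E$ be based and reduced, and let $W\to V$ have fibre $Z$. Then $SW$ has an $\bar S\Omega V$-filtration starting with $SZ$, naturally in $W\in\mathcal E_{/V}$.*

**Proof.** We first check that $V$ is connected in $\mathcal E$ (compare the appendix to [1]). Let $\tau$ be its 0-truncation in $\mathcal E$. It is reduced, since evaluation at $*$ preserves colimits and finite limits. Its values are 0-truncated, so $\tau(X)=\lim_{U\ne\emptyset}\tau(X*U)$ is a subobject of $\prod_i\tau(X*\{i\})=*$. Since $\tau$ is based, it is final.

Thus $*\to V$ is an effective epimorphism, and so is $Z\to W$. Hence $W$ is the colimit of the Čech nerve of $Z\to W$. The $j$th term of this nerve is $Z\times(\Omega V)^j$, and the degeneracies insert base points. Apply $S$ and take the filtration by skeleta. $\square$

**4.2 Lemma.** *Let $A\in\mathcal M$ be reduced. If $C\in\mathcal L$ has an $A$-filtration starting with $M$, then $M\in\mathcal L$.*

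**Proof.** We show that $M\otimes A^{\otimes r}\in\mathcal L$ by descending induction on $r$. For $r>n$ this follows from $(*)$. In general, the cofibre of $M\otimes A^{\otimes r}\to C\otimes A^{\otimes r}$ is built from shifts of the objects $M\otimes A^{\otimes(r+j)}$ with $j\ge1$, so it lies in $\mathcal L$. So does $C\otimes A^{\otimes r}$. $\square$

**4.3 Lemma.** *If $K\in\mathcal L$ is reduced, then $\bar S\Omega^\infty K\in\mathcal L$.*

**Proof.** Put $A_k=\bar S\Omega^\infty\Sigma^kK$. These objects are reduced, and $K\simeq\operatorname{colim}_k\Sigma^{-k}A_k$. Apply 4.1 with $W=V=\Omega^\infty\Sigma^{k+1}K$. The 1-skeleton of the Čech nerve is $\Sigma\Omega V$. So the cofibre of the structure map $\Sigma A_k\to A_{k+1}$ is built from shifts of the $A_k^{\otimes j}$ with $j\ge2$.

By a *word* we mean a nonempty smash product in which each factor is $K$ or some $A_k$. We claim that every word lies in $\mathcal L$. Words of length greater than $n$ vanish. We argue by descending induction on the length and, for fixed length, by induction on the number of factors of the form $A_k$.

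If there is no such factor, the word is a power of $K$, which lies in $\mathcal L$. Otherwise write the word as $A_k\otimes w$, where $w$ may be empty, and consider the sequence
$$A_k\otimes w\to\Sigma^{-1}A_{k+1}\otimes w\to\Sigma^{-2}A_{k+2}\otimes w\to\cdots .$$
Its successive cofibres are built from longer words, so they lie in $\mathcal L$. Its colimit $\Sigma^kK\otimes w$ lies in $\mathcal L$ by the second induction. Hence $A_k\otimes w\in\mathcal L$. $\square$

**Proof of 2.5.** Let $f:F\to F'$ be an $n$-equivalence of tame functors. We prove by induction on $k\le n$ that $S\hat P_kF\in\mathcal M$ and that the cofibre of $S\hat P_kf$ lies in $\mathcal N$. For $k=0$ both statements are clear.

Put $R=\Sigma\hat{\mathbf D}_kF$ and $R'=\Sigma\hat{\mathbf D}_kF'$, and let $K$ be the fibre of $R\to R'$. Then $R,R'\in\mathcal M$ and $K\in\mathcal N$. By 4.3,
$$\bar S\Omega(\Omega^\infty R)\in\mathcal M,\qquad\bar S\Omega(\Omega^\infty R')\in\mathcal M,\qquad\bar S\Omega(\Omega^\infty K)\in\mathcal N .$$
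Applying 4.1 to $\hat P_{k-1}F\to\Omega^\infty R$, and then 4.2 with $\mathcal L=\mathcal M$, gives $S\hat P_kF\in\mathcal M$.

Let $Z$ be the fibre of $\hat P_{k-1}F\to\Omega^\infty R'$. The map $\hat P_kf$ factors as
$$\hat P_kF\longrightarrow Z\longrightarrow\hat P_kF'.$$
The first map is the fibre of a map $Z\to\Omega^\infty K$. By 4.1, the cofibre of $S\hat P_kF\to SZ$ is built from objects of $\mathcal M\otimes\mathcal N$, so it lies in $\mathcal N$.

The second map is obtained from $\hat P_{k-1}f$ by taking fibres over $\Omega^\infty R'$. By the naturality in 4.1, the cofibre of $S\hat P_{k-1}f$ has an $\bar S\Omega(\Omega^\infty R')$-filtration starting with the cofibre of $SZ\to S\hat P_kF'$. By 4.2 the latter cofibre lies in $\mathcal N$. This completes the induction.

Finally, $\operatorname{Map}(F,\Omega^\infty H)\simeq\operatorname{Map}(S\hat P_nF,H)$, and likewise for $F'$. By 2.1(2), the mapping spectrum from any object of $\mathcal N$ to $H$ is zero. $\square$

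## 5. Symmetric multilinear functors

**5.1 Theorem.** *If $\mathcal D$ has an envelope, then (III) holds.*

**Proof.** By 3.2, $\mathrm{Sp}(\mathcal D)$ has homotopy orbits for finite groups: form them in $\mathcal Q$ and apply $L$.

Let $\mathcal H$ be the category of $n$-excisive functors $H:\mathcal C\to\mathrm{Sp}(\mathcal D)$ for which $\hat P_{n-1}H$ is negligible. These functors are reduced, since $H(*)$ is negligible and lies in $\mathrm{Sp}(\mathcal D)$.

For $H\in\mathcal H$, the map $\Omega^\infty H\to*$ is an $(n-1)$-equivalence, so $\Omega^\infty H$ is $n$-homogeneous. Also $\hat D_nH\to H$ has negligible fibre, so
$$\mathbf D_n\Omega^\infty H=L\hat D_nH\simeq H.\tag{5.2}$$
Conversely, let $F:\mathcal C\to\mathcal D_*$ be $n$-homogeneous. Then $\mathbf D_nF=L\hat{\mathbf D}_nF$ lies in $\mathcal H$, and (II) gives a natural equivalence $F\simeq\Omega^\infty\mathbf D_nF$ of based functors. Thus $\Omega^\infty$ identifies $\mathcal H$ with the category of $n$-homogeneous functors $\mathcal C\to\mathcal D_*$.

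Let $\hat{\mathcal H}$ be the category of $n$-homogeneous functors $\mathcal C\to\mathcal Q$ whose $n$th cross effect has values in $\mathrm{Sp}(\mathcal D)$. By 1.3 it is equivalent to the category of symmetric multilinear functors $\mathcal C_*^n\to\mathrm{Sp}(\mathcal D)$. Since $cr_n\hat D_nH\simeq cr_nH$ for $H\in\mathcal H$, the functor $\hat D_n$ maps $\mathcal H$ to $\hat{\mathcal H}$. We show that $L$ is its inverse. One composite is given by (5.2).

Let $\hat H\in\hat{\mathcal H}$. It is good by 1.3, 1.5 and 3.2. Let $K$ be the fibre of $\hat H\to L\hat H$. Then $\hat P_{n-1}L\hat H\simeq\Sigma\hat P_{n-1}K$ is negligible, so $L\hat H\in\mathcal H$. The functor $cr_nK$ is negligible. It is also the fibre of a map of functors with values in $\mathrm{Sp}(\mathcal D)$, so it vanishes. Hence $\hat D_nK=0$, and $\hat H\simeq\hat D_nL\hat H$.

The formula in (III) is now the formula in 1.3 followed by $L$. $\square$

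## 6. Criteria for left exactness

We begin with two formal remarks.

First, constant functors are $n$-excisive, and maps from $F$ to a constant functor are maps out of $F(*)$. So whenever $P_nF$ exists, $F(*)\to P_nF(*)$ is an equivalence. For $u:B'\to F(*)$, write $u^*F=B'\times_{F(*)}F$. We say that $P_n$ *commutes with base change* if $u^*F\to u^*P_nF$ is always an $n$-excisive approximation. This holds if $P_n$ is left exact.

Second, let $\pi:\mathcal T^a\to\mathcal T^b$ omit some variables, and let $\iota:\mathcal T^b\to\mathcal T^a$ set those variables equal to $*$. Each is left adjoint to the other, and both preserve pushouts. Therefore $\pi^*$ and $\iota^*$ are each left adjoint to the other, and both preserve $n$-excisive functors. So both preserve $n$-excisive approximations.

**6.1 Theorem.** *For a category $\mathcal D$ with finite limits, the following are equivalent.*

1. *$P_1$ exists on $\operatorname{Fun}(\mathcal T,\mathcal D)$ and is left exact.*
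2. *For some $n\ge1$, $P_n$ exists on $\operatorname{Fun}(\mathcal T^n,\mathcal D)$ and commutes with base change.*
3. *For every $\mathcal C$ and $n$, $P_n$ exists on $\operatorname{Fun}(\mathcal C,\mathcal D)$ and is left exact.*

*When they hold, (I), (II) and (III) hold in every slice $\mathcal D_{/B}$.*

**Proof.** Clearly (3) implies (1) and (1) implies (2). Assume (2), and let $\mathcal P$ be the category of presheaves on $\mathcal D$.

We give $\mathcal D_{/B}\subset\mathcal P_{/B}$ an envelope. Take $\mathcal R$ to be all of $\mathrm{Sp}(\mathcal P_{/B})$. Let $\mathcal K_B$ consist of those $K$ such that
$$\operatorname{Map}(u^*K,E)\simeq*\quad\text{for all }u:B'\to B\text{ in }\mathcal D\text{ and all }E\in\mathrm{Sp}(\mathcal D_{/B'}).$$
This subcategory is localizing, it satisfies 2.1(2), and $u^*\mathcal K_B\subset\mathcal K_{B'}$.

The objects $\Sigma^\infty_+Y$ with $Y\in\mathcal D_{/B}$ generate $\mathcal R$. If $w:Y\times_BB'\to B'$ is the projection, then
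$$\operatorname{Map}\big(u^*(K\wedge\Sigma^\infty_+Y),E\big)\simeq\operatorname{Map}(w^*u^*K,w^*E).$$
This gives 2.1(1).

For 2.1(3), let $F:\mathcal T\to\mathcal D_{/B}$ be reduced. Let $G=P_nF^{(n)}$ be the approximation in $\mathcal D$ provided by (2). Setting any one variable equal to $*$ makes $F^{(n)}$ constant with value $B$. By the second remark, the same is true of $G$. So $G$, as a functor to $\mathcal D_{/B}$, is $n$-excisive and reduced in each variable. By 1.4 it is multilinear, say $G=(E')^{(n)}$ with $E'\in\mathrm{Sp}(\mathcal D_{/B})$.

By (1.6) the map $F^{(n)}\to G$ corresponds to a map $\partial F\to E'$. For $E\in\mathrm{Sp}(\mathcal D_{/B'})$, the functor $E^{(n)}$ is $n$-excisive. Since $P_n$ commutes with base change, (1.6) gives
$$\operatorname{Map}(u^*E',E)\simeq\operatorname{Map}(u^*G,E^{(n)})\simeq\operatorname{Map}(u^*F^{(n)},E^{(n)})\simeq\operatorname{Map}(u^*\partial F,E),$$
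where all maps are taken over $B'$. This holds for all shifts of $E$, so the fibre of $\partial F\to E'$ lies in $\mathcal K_B$. Thus every slice has an envelope, and (I)–(III) follow from 2.3 and 5.1.

It remains to prove (3). From now on $n$ is arbitrary. Regard $F:\mathcal C\to\mathcal D$ as a reduced functor to $\mathcal D_{/B}$, where $B=F(*)$, and form $P_nF$ there. Let $G:\mathcal C\to\mathcal D$ be $n$-excisive. The fibre of $\operatorname{Map}(F,G)\to\operatorname{Map}(B,G(*))$ over $v$ is $\operatorname{Map}_{/B}(F,v^*G)$, and $v^*G$ is reduced and $n$-excisive in the slice. So $F\to P_nF$ is an approximation in $\mathcal D$.

The functor $u^*:\mathcal P_{/B}\to\mathcal P_{/B'}$ preserves limits and colimits. It therefore commutes with each $\hat P_k$ and, on $\mathcal C_*$, with each $\hat{\mathbf D}_k$. It also preserves negligible objects. Hence it preserves $n$-equivalences, and by 2.3 the functor $P_n$ commutes with base change.

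Finally, let $F=F_1\times_{F_0}F_2$, and let $u_i:F(*)\to F_i(*)$ be the projections. Then $F\simeq u_1^*F_1\times_{u_0^*F_0}u_2^*F_2$ is a pullback of reduced functors to $\mathcal D_{/F(*)}$. By (I) in this slice and commutation with base change,
$$P_nF\simeq u_1^*P_nF_1\times_{u_0^*P_nF_0}u_2^*P_nF_2\simeq P_nF_1\times_{P_nF_0}P_nF_2.\qquad\square$$

Now let $\mathcal D$ be presentable. The approximations then exist, and they can be built as in [13]. Choose a regular cardinal $\kappa$ such that $\mathcal D$ is $\kappa$-compactly generated. Put $F_0=F$ and $F_{\alpha+1}=T_nF_\alpha$, and take colimits at limit ordinals.

By 1.1, applied to presheaves, $\operatorname{Map}(-,G)$ inverts $F\to F_\kappa$ for every $n$-excisive $G$. Let $d$ be $\kappa$-compact and let $\mathcal X$ be a strongly cocartesian $(n+1)$-cube. The cube $\operatorname{Map}(d,F_\kappa(\mathcal X))$ is the colimit of a chain of cubes of spaces in which every successor map factors through a cartesian cube. So it is cartesian. Thus $F_\kappa=P_nF$.

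**6.2 Theorem.** *If $\mathcal D$ is presentable, the following are equivalent.*

1. *For every $\mathcal C$ and $n$, $P_n$ preserves finite products of reduced functors $\mathcal C\to\mathcal D$.*
2. *$\mathcal D$ has an envelope.*
3. *(I), (II) and (III) hold.*

The main point is that smashing variables together raises the order of vanishing.

**6.3 Lemma.** *Let $\mathcal D$ be presentable, and let $F:\mathcal T\to\mathcal D$ be reduced with $P_1F\simeq*$. Then $P_{2m-1}F^{(m)}\simeq*$ for all $m\ge1$.*

**Proof of 6.2, assuming 6.3.** By 2.3 and 5.1, (2) implies (3), and clearly (3) implies (1). Assume (1).

Let $\mathcal P$ be the category of presheaves on $\mathcal D$. Let $\mathcal R$ be the localizing subcategory generated by the objects
$$\partial F_1\wedge\dots\wedge\partial F_r,\qquad r\ge0,\quad F_i:\mathcal T\to\mathcal D\text{ reduced}.$$
Let $\mathcal K$ consist of those $K\in\mathcal R$ with $\operatorname{Map}(K\wedge N,E)\simeq*$ for all $N\in\mathcal R$ and $E\in\mathrm{Sp}(\mathcal D)$. Conditions 2.1(1) and 2.1(2) are immediate.

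For 2.1(3), let $F:\mathcal T\to\mathcal D$ be reduced, and let $F_0$ be the fibre of $F\to P_1F$. Then $K=\partial F_0$ is the fibre of $\partial F\to\partial P_1F$, and $\partial P_1F$ lies in $\mathrm{Sp}(\mathcal D)$. We must show that $K\in\mathcal K$.

The universal property of $P_1F$ gives $\operatorname{Map}(F_0,E)\simeq\operatorname{Map}(K,E)\simeq*$ for all $E\in\mathrm{Sp}(\mathcal D)$. So $P_1F_0\simeq*$.

Given $F_1,\dots,F_r$, put $m=r+1$ and $n=m+r=2m-1$. On $\mathcal T^n$, with variables $X_1,\dots,X_m,Y_1,\dots,Y_r$, consider the functors
$$Z_0=F_0(X_1\wedge\dots\wedge X_m),\qquad Z_i=F_i(Y_i)\quad(1\le i\le r).$$
By 6.3 and the second remark above, $P_nZ_0\simeq*$. By (1), the projection $Z_0\times\dots\times Z_r\to Z_1\times\dots\times Z_r$ is inverted by $P_n$.

Let $E\in\mathrm{Sp}(\mathcal D)$. The functor $E^{(n)}$ is $n$-excisive and reduced in each variable. By the adjunction between $\pi^*$ and $\iota^*$, the space of maps to it from a functor that is independent of some variable is contractible. Therefore
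$$\operatorname{Map}(Z_0\times\dots\times Z_r,E^{(n)})\simeq\operatorname{Map}(Z_1\times\dots\times Z_r,E^{(n)})\simeq*.$$

We compute the left side in a second way. The functor $\Sigma^\infty(Z_0\times\dots\times Z_r)$ splits as the sum of the smash products of the nonempty subfamilies of the $\Sigma^\infty Z_i$. Every summand except $\Sigma^\infty Z_0\wedge\dots\wedge\Sigma^\infty Z_r$ is independent of some variable, and so contributes nothing. The remaining summand is reduced in each variable, and its multilinearization has coefficient $K\wedge\partial F_1\wedge\dots\wedge\partial F_r$. Hence
$$\operatorname{Map}(K\wedge\partial F_1\wedge\dots\wedge\partial F_r,E)\simeq*.$$
These smash products of the $\partial F_i$ generate $\mathcal R$, so $K\in\mathcal K$. $\square$

**Proof of 6.3.** Let $G:\mathcal T^m\to\mathcal D$ be reduced and $(2m-1)$-excisive. Let $G'$ be its right Kan extension along the smash product $\mathcal T^m\to\mathcal T$. Then $\operatorname{Map}(F^{(m)},G)\simeq\operatorname{Map}(F,G')$, so it is enough to show that $G'$ is linear.

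For $A\in\mathcal T$, put $W_A(X_1,\dots,X_m)=\operatorname{Map}_*(A,X_1\wedge\dots\wedge X_m)$. For $d\in\mathcal D$ we have
$$\operatorname{Map}(d,G'(A))\simeq\operatorname{Map}\big(W_A,\operatorname{Map}(d,G(-))\big).$$
Taking $A=*$ shows that $G'$ is reduced.

Let $A_{12}=A_1\cup_{A_0}A_2$ be a pushout of complexes of dimension at most $e$. Then $W_{A_{12}}=W_{A_1}\times_{W_{A_0}}W_{A_2}$. If every $X_i$ is $k$-connected, all four spaces are $(mk-e)$-connected. The fibre of
$$W_{A_1}\cup_{W_{A_{12}}}W_{A_2}\longrightarrow W_{A_0}$$
is the join of the fibres of the two maps $W_{A_i}\to W_{A_0}$. So this map is $(2mk-c)$-connected for large $k$, with $c$ independent of $k$. By [6; 1.6], a map of space-valued functors satisfying such an estimate is inverted by $\hat P_{2m-1}$.

Since $\operatorname{Map}(d,G(-))$ is $(2m-1)$-excisive, it follows that $G'$ takes the pushout to a pullback. $\square$

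**6.4 Corollary.** *Let $\mathcal D$ be presentable.*

1. *If filtered colimits commute with finite products, for example if $\mathcal D$ is cartesian closed, then (I), (II) and (III) hold.*
2. *If filtered colimits are stable under base change, for example if $\mathcal D$ is locally cartesian closed, then all the conclusions of 6.1 hold.*

**Proof.** The construction $T_n$ preserves finite products and commutes with base change. Under the respective hypotheses, so does $F\mapsto F_\kappa$. Apply 6.2 and 6.1. $\square$

For instance, 6.4(1) applies to cocommutative coalgebras in any presentably symmetric monoidal category. These form a presentable category, in which the product is the tensor product and colimits are formed on underlying objects [11, §3.1].

## 7. Example: Localized spaces

Let $f$ be a map of spaces, let $\mathcal D$ be the category of $f$-local spaces, and let $L_f$ be the localization. Local spaces are closed under limits and exponentials, so 6.4(1) applies. Here we can also identify the layers.

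The category $\mathrm{Sp}(\mathcal D)$ consists of the spectra that are right orthogonal to the localizing subcategory $\mathcal K$ generated by the cofibre of $\Sigma^\infty_+f$. Let $L$ be the associated Bousfield localization of spectra.

**7.1 Theorem.** *(I), (II) and (III) hold for $f$-local spaces. For every reduced functor $F$ from $\mathcal C$ to spaces,*
$$\mathbf D_n(L_fF)\simeq L\hat{\mathbf D}_nF.$$

**Proof.** Take $\mathcal P$ to be spaces and $\mathcal R$ to be all spectra. Every localizing subcategory of spectra is an ideal, and every spectrum is good. So we have an envelope in which every reduced functor is tame. The functors $F$ and $L_fF$ have the same maps to any functor with values in $\mathcal D$. By 2.3, the map $F\to L_fF$ is an $n$-equivalence. $\square$

For $H\mathbb F_p$-local spaces, the subcategory $\mathcal K$ consists of the spectra on which $p$ is invertible. The layers are then the $p$-completions of the classical ones.

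Suppose that $f$ is the map $A\to *$, so that $\mathcal D$ consists of the $A$-null spaces. A map between null spaces has null fibres, limits of null spaces are null, and a fibration with null base and fibres has null total space. So $\mathcal D$ is closed under dependent products and is locally cartesian closed. By 6.4(2), all of 6.1 applies.

**7.2 Example.** Let $A=K(\mathbb Z[1/p],1)$. Let $\mathcal D$ be either the $A$-null spaces or the $H\mathbb F_p$-local spaces; the latter are $A$-null. We show that the usual formula for $P_1$ fails in $\mathcal D$, so that $\mathcal D$ is not differentiable.

On $\mathcal T$ define
$$F(X)=\Omega^\infty\prod_{i\ge0}\tau_{\le i}(H\mathbb Z_p\wedge X).$$
This functor has values in $\mathcal D$. Since $F(S^k)=\prod_{i\ge k}K(\mathbb Z_p,k)$, we have $\partial F=HM$, where $M=\prod_i\mathbb Z_p\big/\bigoplus_i\mathbb Z_p$. So the colimit of the $T_1^kF$ in $\mathcal D$ is
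$$F'(X)=L_f\Omega^\infty(HM\wedge X).$$
The map $F'(S^0)\to\Omega F'(S^1)$ is the map $M\to\Omega L_fK(M,1)$. The nonzero class of $(1,p,p^2,\dots)$ is the image of $1$ under a homomorphism $\mathbb Z[1/p]\to M$. The corresponding loop therefore extends over $A$, and it dies in $L_fK(M,1)$. Thus $F'$ is not 1-excisive.

## 8. Example: A homogeneous functor that does not deloop

**8.1 Theorem.** *There is a pointed presentable category $\mathcal D$ for which reduced functors $\mathcal T\to\mathcal D$ have the following properties.*

1. *$P_1$ is left exact on them, but for every $n\ge2$ the functor $P_n$ fails to preserve products.*
2. *There is a 2-homogeneous functor that is not equivalent to $\Omega G$ for any $G$.*
3. *There are inequivalent 2-homogeneous functors whose second cross effects are equivalent as symmetric functors.*

Part (1) shows that in 6.1(1) it is not enough to consider reduced functors, and that in 6.2(1) it is not enough to consider $n=1$.

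**Proof.** Let $\mathcal A$ be the derived category of $\mathbb F_2$. For $A\in\mathcal A$ put
$$\rho A=\prod_{i\ge0}\Sigma^{-i}A,\qquad qA=\rho A\otimes\rho A.$$
Let $\mathcal D$ be the category of triples $(A,V,\mu)$ with $A,V\in\mathcal A$ and $\mu:qA\to V$. It is pointed, and it has all limits, formed componentwise. It is accessible because $q$ is accessible [9; 5.4.6.6]. Hence it is presentable.

A functor to $\mathcal D$ is a triple $(A,V,\mu)$ consisting of two functors to $\mathcal A$ and a natural map. It is $n$-excisive exactly when $A$ and $V$ are. The space of maps from $(A,V,\mu)$ to $(A',V',\mu')$ is
$$\operatorname{Map}(A,A')\times_{\operatorname{Map}(qA,V')}\operatorname{Map}(V,V').$$
It follows that the two components of the approximation are
$$P_n(A,V,\mu)=\big(P_nA,\ P_n(V\sqcup_{qA}qP_nA)\big).\tag{8.2}$$
For reduced $A$ we have $P_1qA=0$, by 1.4. So $P_1(A,V,\mu)=(P_1A,P_1V)$ on reduced functors, and this is left exact.

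We will use the following observation twice. Suppose that $A$ is reduced and that $P_1\rho A\ne0$. Then
$$\mu_A:\ qA=\rho A\otimes\rho A\longrightarrow V_A=P_1\rho A\otimes P_1\rho A$$
is a map to a 2-homogeneous functor, and it is not null. Indeed, for some $k$ there is a class $x\in\pi_*\rho A(S^k)$ with nonzero image in $\pi_*P_1\rho A(S^k)$. By the Künneth theorem, $\mu_A(x\otimes x)\ne0$. In particular $P_nqA\ne0$ for all $n\ge2$.

Write $\tilde C$ for reduced chains with coefficients in $\mathbb F_2$.

*Proof of (1).* Take $A=\bigoplus_{i\ge0}\Sigma^i\tau_{\le i}\tilde C$. Each summand vanishes on highly connected spaces, and $P_n$ commutes with sums. So $P_nA=0$ for all $n$.

On the other hand, $\rho A$ has $\prod_i\tau_{\le i}\tilde C$ as a retract. As in 7.2, the first derivative of this retract is $\prod\mathbb F_2/\bigoplus\mathbb F_2\ne0$. So $P_nqA\neq0$ for $n\ge2$.

Let $F=(A,0,0)$. By (8.2),
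$$P_nF=(0,\Sigma P_nqA),\qquad P_n(F\times F)=\big(0,\Sigma P_nq(A\oplus A)\big).$$
Now $q(A\oplus A)$ is a sum of four copies of $qA$. The map $P_n(F\times F)\to P_nF\times P_nF$ kills the two mixed summands, so it is not an equivalence for $n\ge2$.

*Proof of (2) and (3).* Now take the 2-homogeneous functor $A(X)=\tilde C((X\wedge X)_{h\Sigma_2})$. The functor $\rho A$ is reduced and 2-excisive, and $cr_2(\rho A)(S^0,S^0)=\rho\mathbb F_2$.

If $P_1\rho A$ were zero, then $\rho A$ would be homogeneous, and $\rho A(S^0)$ would be $(\rho\mathbb F_2)_{h\Sigma_2}$. This object has countable homotopy groups. But
$$\pi_0\rho A(S^0)=\prod_{i\ge0}H_i(B\Sigma_2;\mathbb F_2)$$
is uncountable. Hence $P_1\rho A\ne0$.

Put $F=(A,V_A,\mu_A)$ and $F'=(A,V_A,0)$. Both are 2-excisive and have trivial $P_1$, so both are 2-homogeneous. They are inequivalent, because $\mu_A$ is not null.

For any functor $G=(A',V',\mu')$, the structure map of $\Omega G$ factors through $q\Omega A'\to\Omega qA'$. This is the map $\Omega^2qA'\to\Omega qA'$ induced by the diagonal $S^1\to S^1\wedge S^1$, which is null. So the structure map of $\Omega G$ is null, and $F$ is not equivalent to $\Omega G$. This proves (2).

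The cross effects of $F$ and $F'$ both have the form $(cr_2A,cr_2V_A,\nu)$, where $\nu:q(cr_2A)\to cr_2V_A$ is an equivariant natural map. As a functor of the first variable, the source of $\nu$ has trivial linearization and the target is linear. So the space of natural maps is contractible, and so is its space of homotopy fixed points. Hence $cr_2F\simeq cr_2F'$ as symmetric functors. This proves (3). $\square$

**8.3 Remark.** Theorems 6.1 and 6.2 characterize the targets for which the theory holds in full, including the left exactness of $P_n$. We do not characterize the targets for which (II) or (III) holds without (I).
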